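# A short proof of the Specht property for the graded Lie algebra of upper triangular matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martinez Correa and Koshlukov proved that the $\mathbb Z_n$-graded identities of the Lie algebra of upper triangular $n\times n$ matrices have the Specht property over an infinite field of characteristic $0$ or $p\ge n$. We give a short proof from first principles, which also covers finite fields and other gradings. We then show that, over infinite fields, the Specht property fails in every characteristic $0<p<n$.

## 1. Introduction

Let $F$ be a field, $G$ a finite abelian group written additively, and $n\ge2$. Let $\mathcal L$ be the free $G$-graded Lie algebra over $F$ with countably many variables of each degree. We write $y_1,y_2,\dots$ for the variables of degree $0$ and call all other variables *$z$-variables*. Long brackets are left-normed: $[a,b,c]=[[a,b],c]$.

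A *T-ideal* is a graded ideal stable under all graded endomorphisms. It is *finitely based* if it is finitely generated as a T-ideal. It has the *Specht property* if every T-ideal containing it is finitely based.

Give the Lie algebra $UT_n(F)^{(-)}$ of upper triangular matrices its canonical $\mathbb Z_n$-grading, $\deg e_{ij}=j-i$. Let $I_n$ be its T-ideal of graded identities.

### Known results

Martinez Correa and Koshlukov [MK] proved that $I_n$ has the Specht property if $F$ is infinite of characteristic $0$ or $p\ge n$. They also showed that it fails for $n=3$ over infinite fields of characteristic $2$. Martinez Correa and Yasumura [MY] treated the other elementary gradings of $UT_3^{(-)}$ by the same method. The ungraded counterpart of the positive result is due to Krasilnikov [K1, K2]. See [D2] for a recent survey.

The proof in [MK] is the only proof of the graded theorem for general $n$ that I know of. Besides linearization and a leading-term reduction, it uses:

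1. the Koshlukov–Yukihide basis of $I_n$ [KY];
2. normal forms for commutators, whose linear independence is proved with generic matrices;
3. two orders on these normal forms, and their compatibility with substitutions;
4. Higman's theorem on well-quasi-ordered sequences.

### What is new

We give a proof that needs none of these four ingredients and quotes no finiteness theorem. It yields a more general statement.

**Theorem 1.** *Let $F$ be any field of characteristic $0$ or $p\ge n$. Let $K$ be the T-ideal of $\mathcal L$ generated by the finitely many polynomials*
$$[y_1,y_2],\qquad [z_1,\dots,z_n],$$
*where the degrees of the distinct variables $z_1,\dots,z_n$ run independently over $G\setminus\{0\}$. Then $K$ has the Specht property. In particular, so does $I_n$.*

The last assertion follows because $K\subseteq I_n$ when $G=\mathbb Z_n$. Indeed, diagonal matrices commute, and a product of $n$ strictly upper triangular matrices is zero.

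We also extend the counterexample of [MK] from $(n,p)=(3,2)$ to all $p<n$. To my knowledge this extension is new.

**Theorem 2.** *Let $F$ be infinite of characteristic $p$, where $0<p<n$, and let $z$ be a variable of degree $1\in\mathbb Z_n$. None of the polynomials*
$$c_m=[z,y_1,\dots,y_m,\underbrace{z,\dots,z}_{p-1}],\qquad m\ge1,$$
*lies in the T-ideal generated by $I_n$ and the others. Hence $I_n$ does not have the Specht property.*

Thus, over an infinite field, $I_n$ has the Specht property if and only if the characteristic is $0$ or at least $n$.

### The idea and its sources

The substitutions $z_i\mapsto[z_i,y_j]$ already appear in [MK]. There they generally turn one normal form into a difference of two, so leading commutators must be tracked. We use instead that these substitutions commute, and treat them as the variables of a polynomial ring. We then need only a spanning set, and the relations among commutators play no role. Modules over polynomial rings were used for ungraded identities by Cohen [C1] and Krasilnikov [K1, K2].

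The one lemma we need is a variant of Cohen's theorem on Noetherianity up to symmetry [C1, C2], rediscovered in [AH, HS]. Its statement is not new, and it is usually proved by combining Higman's theorem with Gröbner bases. We prove it in one step, by applying Nash-Williams's minimal bad sequence argument [N] to the polynomials themselves and cancelling leading coefficients as in Hilbert's basis theorem.

## 2. A lemma on polynomials

Fix $k,d\ge1$ and put
$$R=F[t_{ij}:1\le i\le k,\ j\ge1].$$
We call $t_{1j},\dots,t_{kj}$ the *$j$-th column* of variables. A map $\sigma:\{1,2,\dots\}\to\mathbb N=\{0,1,\dots\}$ defines a *column substitution*
$$t_{ij}\mapsto t_{i,\sigma(j)},\qquad\text{where }t_{i0}=0.$$
Column substitutions act on $R$, and coordinatewise on $R^d$. They are closed under composition. For $f_1,\dots,f_s\in R^d$, let $\langle f_1,\dots,f_s\rangle$ be the $R$-submodule generated by all the $\sigma(f_\ell)$. It is stable under column substitutions.

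**Lemma.** *Every infinite sequence $f_1,f_2,\dots$ in $R^d$ has a term $f_s\in\langle f_1,\dots,f_{s-1}\rangle$.*

*Proof.* For $a\in\mathbb N^k$ write $t_m^a=\prod_i t_{im}^{a(i)}$, and order $\mathbb N^k$ lexicographically. If $f\in R^d$ is not constant, let $m$ be the last column occurring in it, and write
$$f=t_m^a\,g+\sum_{b<a}t_m^b\,g^{(b)},\qquad g\ne0, \tag{1}$$
where $g$ and the $g^{(b)}$ involve only columns $<m$. Call $(m,a)$ the *rank* of $f$ and $g$ its *leading coefficient*. Give constants rank $(0,0)$. Ranks are well-ordered lexicographically, and $g$ has smaller rank than $f$.

Call a sequence *bad* if it violates the lemma, and suppose that one exists. Choose $f_1,f_2,\dots$ successively, taking $f_s$ of least rank such that $f_1,\dots,f_s$ begins a bad sequence. The resulting sequence is bad. Its constant members are linearly independent, so there are at most $d$ of them. For every other $f_\ell$, let $(m_\ell,a_\ell)$ be its rank and $g_\ell$ its leading coefficient.

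Every infinite sequence in $\mathbb N$ has an infinite nondecreasing subsequence. Applying this $k$ times, we find an infinite set $S$ of indices along which $a_\ell$ is nondecreasing in every coordinate. Let $q=\min S$. Since $g_q$ has smaller rank than $f_q$, the sequence consisting of $f_1,\dots,f_{q-1}$ followed by the $g_\ell$, $\ell\in S$, is not bad. So for some $s\in S$ there is a finite expression
$$g_s=u+\sum_\nu r_\nu\,\sigma_\nu(g_{\ell_\nu}), \tag{2}$$
with $u\in\langle f_1,\dots,f_{q-1}\rangle$, $r_\nu\in R$, $\ell_\nu\in S$ and $\ell_\nu<s$.

Put $m=m_s$. Setting all columns $\ge m$ to zero does not change $g_s$. We may therefore assume that $u$ and the $r_\nu$ involve only columns $<m$, and that all values of the $\sigma_\nu$ are $<m$. Now redefine $\sigma_\nu$ at one point, by $\sigma_\nu(m_{\ell_\nu})=m$. This preserves (2), because column $m_{\ell_\nu}$ does not occur in $g_{\ell_\nu}$. Put
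$$h=t_m^{a_s}u+\sum_\nu r_\nu\,t_m^{a_s-a_{\ell_\nu}}\,\sigma_\nu(f_{\ell_\nu})\ \in\ \langle f_1,\dots,f_{s-1}\rangle .$$
The exponents are nonnegative by the choice of $S$.

By (1) and (2), $h$ involves only columns $\le m$, and it equals $t_m^{a_s}g_s$ plus terms with smaller exponent in column $m$. Hence $f_s-h$ has smaller rank than $f_s$. But replacing $f_s$ by $f_s-h$ changes none of the modules $\langle f_1,\dots,f_\ell\rangle$, so the sequence stays bad. This contradicts the choice of $f_s$. ∎

## 3. Proof of Theorem 1

We work in $L=\mathcal L/K$. Since $K$ is finitely based, it suffices to show that every T-ideal $J$ of $L$ is finitely based.

**Step 1: a spanning set.** The maps $u\mapsto[u,y_j]$ are derivations of $L$, and they commute because $[y_j,y_{j'}]=0$. Call $[z,y_{j_1},\dots,y_{j_l}]$ a *block* if $z$ is a $z$-variable and $l\ge0$. A Lie monomial of length at least $2$ in the $y_j$ alone is zero. So the Leibniz rule and induction on length give:

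> $(*)$ A Lie monomial containing a $z$-variable is a linear combination of brackets of blocks, each involving the same variables with the same multiplicities.

By the Jacobi identity, a bracket of blocks is a linear combination of left-normed brackets of the same blocks. Blocks have nonzero degree in $G$, so these brackets vanish in $L$ when there are $n$ or more blocks. Thus every element of $L$ is represented by a polynomial of total degree less than $n$ in the $z$-variables.

**Step 2: linearization.** The scalars $0,1,\dots,n-1$ are distinct in $F$. Substituting $z\mapsto\lambda z$ for these scalars and inverting a Vandermonde matrix, we see that $J$ is generated by polynomials homogeneous in each $z$-variable. Such a polynomial, of degrees $d_1,\dots,d_r<n$ in its $z$-variables, generates the same T-ideal as its full linearization in those variables, because $d_1!\cdots d_r!\ne0$ in $F$. Hence $J$ is generated by elements that involve fewer than $n$ $z$-variables and are multilinear in them.

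Suppose that $J$ is not finitely based. Then there is an infinite sequence $u_1,u_2,\dots$ of such elements, none lying in the T-ideal generated by its predecessors. There are finitely many possibilities for the number and $G$-degrees of their $z$-variables. After passing to a subsequence and renaming variables, we may assume that all $u_s$ have the same $z$-variables $z_1,\dots,z_k$. Here $k\ge1$: otherwise each $u_s$ would be a nonzero linear combination of the $y_j$, and these all generate the same T-ideal.

**Step 3: applying the lemma.** Let $t_{ij}$ act on $L$ as the graded endomorphism that sends $z_i$ to $[z_i,y_j]$ and fixes all other variables. These endomorphisms commute, as one checks on the variables using $[z_i,y_j,y_{j'}]=[z_i,y_{j'},y_j]$. So $L$ is an $R$-module, and every T-ideal is an $R$-submodule.

Let $w_1,\dots,w_d$ be the multilinear Lie monomials in $z_1,\dots,z_k$. Define the $R$-linear map
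$$\varphi:R^d\to L,\qquad \varphi(r_1,\dots,r_d)=r_1w_1+\dots+r_dw_d .$$
A monomial $\prod t_{ij}^{a_{ij}}$ acts on $w_\mu$ by replacing each $z_i$ with the block that starts with $z_i$ and contains each $y_j$ exactly $a_{ij}$ times. This has two consequences.

- By $(*)$, each $u_s$ equals $\varphi(f_s)$ for some $f_s\in R^d$.
- For a column substitution $\sigma$, the element $\varphi(\sigma f)$ is obtained from $\varphi(f)$ by the graded substitution $y_j\mapsto y_{\sigma(j)}$, where $y_0=0$.

By the lemma, $f_s\in\langle f_1,\dots,f_{s-1}\rangle$ for some $s$. Applying $\varphi$ shows that $u_s$ lies in the T-ideal generated by $u_1,\dots,u_{s-1}$, a contradiction. ∎

## 4. Proof of Theorem 2

We construct an algebra satisfying $I_n$ in which the $c_m$ take values in independent central subspaces. The construction is in the spirit of the ungraded examples of Vaughan-Lee [V] and Drensky [D1]. An analogous threshold on the characteristic occurs for multisymmetric polynomials [CK].

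Let $C=F[s_1,s_2,\dots]/(s_1^2,s_2^2,\dots)$, and let $C_m$ be its homogeneous component of degree $m$. The $p$-th power map is additive and kills every nonconstant monomial, so
$$\alpha^p\in F\qquad\text{for all }\alpha\in C. \tag{3}$$

Put $A=C[\varepsilon]/(\varepsilon^2)$. The $F$-algebra $UT_n(A)^{(-)}$ satisfies $I_n$. Indeed, evaluate an element of $I_n$ at generic homogeneous matrices. The entries of the result are polynomials vanishing at all points over the infinite field $F$, so they are zero.

Since $p+1\le n$, we can define the matrices
$$H=\operatorname{diag}(1,2,\dots,n),\qquad X=e_{12}+e_{23}+\dots+e_{p,p+1},\qquad E_i=\varepsilon e_{1,i+1}\quad(0\le i\le p).$$
With the convention $E_{p+1}=0$, they satisfy
$$[X,H]=X,\qquad [E_i,H]=iE_i,\qquad [E_i,X]=E_{i+1},\qquad [E_i,E_j]=0 .$$
Hence the spaces
$$B_0=C_1H+C_1E_0,\qquad B_1=CX+CE_1,\qquad B_i=CE_i\quad(2\le i\le p)$$
are the nonzero components of a graded $F$-subalgebra $B$ of $UT_n(A)^{(-)}$. The subspace $CE_p$ is central in $B$, because $[E_p,H]=pE_p=0$.

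An arbitrary graded evaluation of the variables of $c_m$ in $B$ has the form
$$z=\alpha X+\beta E_1,\qquad y_j=a_jH-b_jE_0,\qquad \alpha,\beta\in C,\quad a_j,b_j\in C_1 .$$
We have $[z,y_j]=a_jz+\alpha b_jE_1$ and $[E_1,y_j]=a_jE_1$. By induction on $m$,
$$[z,y_1,\dots,y_m]=a_1\cdots a_m\,z+\alpha b\,E_1,\qquad\text{where } b=\sum_{j=1}^m b_j\prod_{i\ne j}a_i\in C_m .$$
Since $[z,z]=0$ and $[E_i,z]=\alpha E_{i+1}$, bracketing $p-1$ times with $z$ gives
$$c_m=\alpha^p\,b\,E_p .$$
By (3), all values of $c_m$ on $B$ lie in $C_mE_p$. They are not all zero: taking $z=X$, $y_1=-s_1E_0$ and $y_j=s_jH$ for $j\ge2$ gives $s_1\cdots s_mE_p$.

Therefore the quotient of $B$ by the central graded ideal $\bigoplus_{l\ne m}C_lE_p$ satisfies $I_n$ and every $c_l$ with $l\ne m$, but does not satisfy $c_m$. This proves the first assertion.

It follows that the T-ideals generated by $I_n,c_1,\dots,c_m$ form a strictly increasing chain. Their union contains $I_n$ and is not finitely based. ∎
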